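% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\tolerance=10000
\hbadness=10000
\vbadness=10000

\def\C{{\bf C}}
\def\R{{\bf R}}
\def\m{{\bf m}}
\def\jj{{\bf j}}

\proclaim The order of the integral of a vertex operator. \hfill December 2026.

\beginsection Contents.

\item{1.} Introduction.
\item{2.} Vertex differential operators.
\item{3.} Translates of a divisor.
\item{4.} The main identity.
\item{5.} Partial fractions.
\item{6.} Free fields.
\item{7.} Integrals over cycles.
\item{8.} Conserved currents.

\proclaim 1.~Introduction.

In this paper we find the exact order, as a differential operator, of
the integral of a vertex operator in a higher dimensional vertex
algebra. The starting point is the main theorem of Borcherds [B,
theorem 9.1]. There $G$ is an algebraic group, the vertex operators
$a(z)$ of a commutative $G$ vertex algebra $V$ may have poles on a
divisor $D$, and $C$ is an $n$-cycle in $U-D$ for an $n$-dimensional
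complex unipotent subgroup $U$. The theorem says that
$\int_Ca(z)d^nz$ has order at most $n$, meaning that its $(n+1)$-fold
commutators with vertex operators vanish. For $n=1$ this is a form of
the Jacobi identity. The theorem leaves open what the order really is.

Integration over $C$ is one example of a continuous linear form
$\lambda$ on the singular functions on $G$, and any such form turns
$a(z)$ into an operator $\lambda(a)$. Let $Y$ be the support of
$\lambda$ and let $S$ be the connected stabilizer of $D$. Our main
result, theorem 4.1, is that
$$\max_{V,\;a\in V}\;{\rm order}\,\lambda(a)=\dim SY-\dim S.$$
This holds for every connected algebraic group over an algebraically
closed field of any characteristic, every $D$, and every
$\lambda\ne0$. The maximum is attained by a product of free fields.

In section 7 we apply this to cycles. For an $n$-cycle in any
$n$-dimensional subgroup the maximal order is exactly $n$, provided
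that the cycle is nonzero in rational homology. So Borcherds's bound
cannot be lowered for any group, any divisor, or any such cycle. For
cycles in subvarieties that are not subgroups the order can be far
below $n$. In section 8 we drop the assumption that an $n$-cycle lies
in a variety of dimension $n$, and show that the integral of a closed
operator valued form over any $n$-cycle has order at most $n$. This
is attained by every nonzero class if $D$ is a union of hyperplanes,
but not if $D$ is a light cone. For these lower dimensional cycles we
do not have a formula for the order of each class.

The terms of an iterated commutator are series of different types, so
one has to say what it means for their sum to vanish. The proof in
[B] takes the arguments of the vertex operators to be in general
position. We formalize this by asking that the sum be killed by a
nonzero regular function. Our lower bound also shows where this
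function has to vanish. For the light cone it turns out that the
denominators allowed in the vertex algebra are not enough, however
many commutators one takes (example 7.5).

The upper bound comes from eliminating $z$ from the equations of the
poles. Most of the work is in the lower bound. An identity that was
too short would force a multiple of $\lambda$ to vanish on products of
certain functions with mild poles, and we show in section 5 that there
are enough of these products to determine $\lambda$.

Borcherds's argument is different: it counts relations in the homology
of the complement of many translates of $D$. The use of translates in
general position is taken from it, and so is the construction of free
fields. He remarks without proof that his bound does not need
unipotence and holds over other fields. Li [L] found a Jacobi identity
when $D$ is the union of the coordinate hyperplanes. Nikolov [N] and
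Bakalov and Nikolov [B-N] developed formal distributions, residues and
a Jacobi identity for the light cone. These identities relate products
of two vertex operators to their operator product expansion, and we
know of no earlier determination of the order in higher dimensions.
Our distributions are modeled on theirs and on those of [K]. Lemma 5.1
is a relative of the partial fraction decomposition of Leinartas (see
[R]), which also uses algebraic dependence to remove denominators.

\proclaim 2.~Vertex differential operators.

In this section we fix notation and define the order of an operator.

Let $G$ be a smooth connected algebraic group of dimension $d$ over an
algebraically closed field $k$. We write $O$ for its local ring at the
identity $1$, $\hat O=k[[z]]$ for the completion (so $z$ stands for
$d$ variables), $\m$ for the maximal ideal of $\hat O$, and $O_N$ for
the local ring of $G^N$ at the identity. Fix distinct irreducible
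hypersurfaces $D_1,\ldots,D_s$ through $1$, with $s\ge1$ and with local
equations $p_j\in O$. Put
$$D=D_1\cup\cdots\cup D_s,\qquad p=p_1\cdots p_s,\qquad K=\hat O[1/p].$$
We assume that $D^{-1}=D$, which is the condition for $K$ to make the
formal group of $G$ into a vertex group [B, section 3].

If $W$ is a vector space then $W((z_1,\ldots,z_N))$ means
$W[[z_1,\ldots,z_N]]$ with all $p(z_i)$ and all $p(z_iz_j^{-1})$,
$i\ne j$, inverted. Each ordering of the variables gives an expansion
map to a space such as $W((z_1))\cdots((z_N))$, where we expand in
powers of the variables further to the right. A commutative $G$ vertex
algebra $V$ [B, section 6] has products
$a_1^{z_1}\cdots a_N^{z_N}v\in V((z_1,\ldots,z_N))$ and vertex
operators $a(z)v=a^zv$. Our upper bounds use only one consequence of
the axioms: applying the operators $a_i(z_i)$ to $v$ in any order
gives the corresponding expansion of this product.

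A linear form $\lambda$ on $K$ is called continuous if for each $m$ it
vanishes on $\m^ep^{-m}$ for some $e$. These forms make up a
$K$-module $K'$, with $(f\lambda)(g)=\lambda(fg)$. Continuity is just
what is needed to apply $\lambda$ term by term to $W((z))$, so each
$a\in V$ gives an operator $\lambda(a)=\lambda(a(z))$ on $V$. By the
Artin-Rees lemma $p^{-m}\hat O$ is closed in $p^{-m-1}\hat O$ and
carries the induced topology. Hence any continuous form on
$p^{-m}\hat O$ extends to an element of $K'$, and if $f\in K$ is not in
$\hat O$ then some element of $K'$ vanishes on $\hat O$ but not on $f$.

\proclaim Definition 2.1. A {\bf distribution} in $z_1,\ldots,z_N$
with values in $W$ is a multilinear map $\Phi$ from $(K')^N$ to $W$
with the following property. For any $\mu_1,\ldots,\mu_N\in K'$ there
is an $e$ such that $\Phi(g_1\mu_1,\ldots,g_N\mu_N)$ depends on the
elements $g_i\in\hat O$ only modulo $\m^e$.

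The expression in this definition is the value of the product
$g_1(z_1)\cdots g_N(z_N)\Phi$, and the stated property lets us extend
this to an action of $k[[z_1,\ldots,z_N]]$. A differential operator
$\partial$ in $z_i$ acts by replacing $\mu_i$ with
$\mu_i\circ\partial$. (In positive characteristic we include divided
powers of derivatives.) An element of $W((z_1))\cdots((z_N))$ gives a
distribution if we apply $\mu_N$, then $\mu_{N-1}$, and so on. Each
step involves only finitely many coefficients, which gives the
property above and shows that this map respects both actions. The map
is injective, and the same goes for any other ordering. So all
expansions now lie in one space.

\proclaim Definition 2.2. A distribution {\bf vanishes generically}
if it is killed by a nonzero element of $O_N$. An operator $T$ on $V$
is a {\bf vertex differential operator of order at most $r$} if the
$N$-fold commutator
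$$[\cdots[[T,a_1(z_1)],a_2(z_2)],\ldots,a_N(z_N)]v\eqno{2.3}$$
vanishes generically for all $N>r$ and all $a_1,\ldots,a_N,v\in V$.

A multiplier is already needed for ordinary vertex algebras, where the
double commutator of a residue is a commutator of two vertex operators
and has to be multiplied by a power of $z_1-z_2$. Suppose that the
terms of 2.3 represent meromorphic functions, in the sense that some
nonzero $Q\in O_N$ multiplies them into power series $F_I$. Then 2.3
vanishes generically if and only if the sum of the functions $F_I/Q$
is zero, because $V[[z_1,\ldots,z_N]]$ has no torsion over
$k[[z_1,\ldots,z_N]]$. So whenever the identity makes sense as an
identity between single valued functions, that is what definition 2.2
says.

We now rewrite commutators in a more convenient way. Suppose that
$F\in W((z,z_1,\ldots,z_N))$ has no factors $p(z_iz_j^{-1})$ in its
denominator. For $I\subset\{1,\ldots,N\}$ let $\iota_IF$ be an
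expansion of $F$ in which $z_i$ is to the left of $z$ exactly when
$i\in I$, and define the distribution
$$\delta F=\sum_I(-1)^{|I|}\iota_IF.$$
For $f\in K$ and $\mu\in K'$ we define $f*\mu=f_\mu^+-f_\mu^-$ as
follows. To get $f_\mu^+\in K$ we expand $f(zw^{-1})$ in powers of $w$
and apply $\mu$ in the variable $w$. To get $f_\mu^-\in\hat O$ we
expand it in powers of $z$ and apply $\mu$ to each coefficient.

\proclaim Lemma 2.4. The map $\delta$ is well defined, and commutes
with differential operators and with multiplication by power series.
If some $p(zz_i^{-1})$ is absent from the denominator of $F$ then
$\delta F=0$. If $P$ is a high power of $\prod_{i<j}p(z_iz_j^{-1})$ then
$$P\,[\cdots[a(z),a_1(z_1)],\ldots,a_N(z_N)]v
=\delta(P\,a^za_1^{z_1}\cdots a_N^{z_N}v).$$
For $f_i\in K$ the value of $\delta(\prod_if_i(zz_i^{-1}))$ at
$(\lambda,\mu_1,\ldots,\mu_N)$ is $\lambda(\prod_i(f_i*\mu_i))$.

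Proof. Suppose $x$ and $y$ are adjacent in an ordering and
$p(xy^{-1})$ is not in the denominator. After the forms for the
variables to their right have been applied, we have a power series in
$x$ and $y$ divided by a power of $p(x)p(y)$, and the forms for $x$
and $y$ can be applied in either order. So exchanging $x$ and $y$ does
not change the distribution. This shows that $\iota_IF$ is well
defined, and that the terms of $\delta F$ cancel in pairs if some
$p(zz_i^{-1})$ is absent. Each expansion commutes with the two
actions, so $\delta$ does too. The displayed formula follows by
multiplying out the commutator. In the last assertion the value of
$\iota_I$ is $\lambda$ applied to the product of the
$(f_i)^-_{\mu_i}$ for $i\in I$ and the $(f_i)^+_{\mu_i}$ for
$i\notin I$, since $\lambda$ involves only finitely many of the
coefficients in $z$. Summing over $I$ proves lemma 2.4.

We write $\lambda_z\Psi$ for the distribution in $z_1,\ldots,z_N$
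obtained from a distribution $\Psi$ in $z,z_1,\ldots,z_N$ by putting
its first argument equal to $\lambda$.

\proclaim 3.~Translates of a divisor.

By lemma 2.4 an $N$-fold commutator of $a(z)$ is concentrated where
$z$ lies on all of $Dz_1,\ldots,Dz_N$. In this section we work out how
many general translates of $D$ can meet on a given variety.

Let $S$ be the identity component of the reduced group
$\{g\in G\mid Dg=D\}$. As $S$ is connected and $D=D^{-1}$, we have
$D_jS=D_j=SD_j$ for all $j$. For a closed subset $Y$ of $G$ we put
$$r(Y)=\dim SY-\dim S,$$
which is the dimension of the image of $Y$ in $S\backslash G$.

For the rest of this section $Y$ is irreducible and contains $1$, and
$I_Y\subset O$ is its prime ideal. For a sequence
$\jj=(j_1,\ldots,j_N)$ in $\{1,\ldots,s\}$, with repetitions allowed,
we put
$$Z_\jj=\{(z,z_1,\ldots,z_N)\mid z\in Y,\ zz_i^{-1}\in D_{j_i}
\hbox{ for all }i\}.$$
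In the variables $z$ and $u_i=zz_i^{-1}$ this is the irreducible
variety $Y\times D_{j_1}\times\cdots\times D_{j_N}$. Its ideal in
$O_{N+1}$ is generated by $I_Y$ and the $p_{j_i}(u_i)$.

\proclaim Definition 3.1. The sequence $\jj$ is {\bf free} (for $Y$)
if the projection $Z_\jj\to G^N$ that forgets $z$ has dense image.

So $\jj$ fails to be free exactly when some nonzero element of $O_N$
vanishes on $Z_\jj$. The empty sequence is free.

\proclaim Lemma 3.2. Every free sequence has length at most $r(Y)$,
and can be extended to a free sequence of length $r(Y)$.

Proof. Let $\bar Z$ be the image of $Z_\jj$ in
$(S\backslash G)\times G^N$. Its fiber over $Sz$ for $z\in Y$ is
$\prod_iD_{j_i}^{-1}z$, so $\dim\bar Z=r(Y)+N(d-1)$. If $\jj$ is free
this is at least $Nd$, so $N\le r(Y)$.

Suppose that $\jj$ is free and $N<r(Y)$. Then the general fiber of
$\bar Z\to G^N$ is infinite. So for general $z_1,\ldots,z_N$ the set
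$Y\cap\bigcap_iD_{j_i}z_i$ has an irreducible component $X$ meeting
infinitely many cosets $Sg$. If the irreducible set $D_j^{-1}X$ is not
dense in $G$, then its closure is equal to the hypersurface
$D_j^{-1}x$ for every $x\in X$. If this happened for all $j$ then $Dx$
would be independent of $x\in X$, and $X$ would lie in finitely many
cosets of $S$. So $D_j^{-1}X$ is dense for some $j$. One value of $j$
works for a dense set of points $(z_1,\ldots,z_N)$, and then the
sequence $(j_1,\ldots,j_N,j)$ is free. This proves lemma 3.2.

\proclaim 4.~The main identity.

In this section we state the main theorem and prove its first half.

For nonzero $\lambda\in K'$ let $I(\lambda)$ be the ideal of all
$h\in O$ with $h\lambda=0$. Its minimal primes define irreducible
closed subvarieties of $G$ through $1$, and we call their union the
support of $\lambda$. For example, integration along a subgroup $U$
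has support contained in $U$.

\proclaim Theorem 4.1. Suppose that $\lambda\in K'$ is nonzero with
support $Y$, and put $r=\dim SY-\dim S$. Then for every element $a$ of
every commutative $G$ vertex algebra, $\lambda(a)$ is a vertex
differential operator of order at most $r$. There is a commutative $G$
vertex algebra with an element $a$ for which the order is exactly $r$.

The upper bound holds in the following more explicit form, in which
the multiplier depends on the vertex algebra only through an exponent.

\proclaim Lemma 4.2. If $N>r$ then there is a nonzero $R\in O_N$ that
vanishes at the points $(z_1,\ldots,z_N)$ for which
$Y\cap Dz_1\cap\cdots\cap Dz_N$ is nonempty. For any such $R$, each
$N$-fold commutator 2.3 of $\lambda(a)$ is killed by a power of
$R\prod_{i<j}p(z_iz_j^{-1})$.

Proof. These points form the union of the images of the varieties
$Z_\jj$, for all sequences $\jj$ of length $N$ and all components of
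$Y$. None of these images is dense by lemma 3.2, so $R$ exists. By
lemma 2.4, $P$ times the commutator is $\lambda_z\Psi$, where
$\Psi=\delta(P\,a^za_1^{z_1}\cdots a_N^{z_N}v)$, and for large $m$
each $p(zz_i^{-1})^m$ kills $\Psi$. The function $R$ vanishes on the
common zeros of $I(\lambda)$ and the $p(zz_i^{-1})$, so for some $e$
$$R^e=\sum_th_t(z)A_t+\sum_ip(zz_i^{-1})^mB_i$$
with $h_t\in I(\lambda)$ and $A_t,B_i\in O_{N+1}$. Therefore
$R^e\lambda_z\Psi=\sum_t(h_t\lambda)_z(A_t\Psi)=0$. This proves lemma
4.2.

The lower bound takes two steps. In section 5 we write an arbitrary
element of $K$ near $Y$ in terms of products of $r$ factors of a
prescribed kind. In section 6 we show that if the $r$-fold commutator
of a product of free fields vanished generically, then a multiple of
$\lambda$ would kill all such products.

\proclaim 5.~Partial fractions.

In one variable every Laurent series is a power series plus a
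combination of derivatives of $1/z$. In higher dimensions the
derivatives of a function with a simple pole need not generate $K$
over $\hat O$. In this section we show that short products of them do.

By the Taylor coefficients of $f\in K$ we mean the coefficients of
$f(zw^{-1})\in K[[w]]$. For each $j$ choose any $b_j\in O$ not
divisible by $p_j$, and let $L_j$ be the $\hat O$-submodule of $K$
generated by $1$ and the Taylor coefficients of $b_j/p_j$. Translating
twice is again a translation, so $f(zw^{-1})\in L_j[[w]]$ for all
$f\in L_j$. We write $L_\jj$ for the product module
$L_{j_1}\cdots L_{j_N}$, which is $\hat O$ if $N=0$.

\proclaim Lemma 5.1. Suppose that $Y$ is an irreducible closed
subvariety through $1$ and $e\ge1$. Then $K$ is the sum of $I_Y^eK$
and the modules $L_\jj$ for the free sequences $\jj$ of length $r(Y)$.

We first allow products of any length, and then shorten them.

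\proclaim Lemma 5.2. The modules $L_j$ generate $K$ as a ring.

Proof. Let $B$ be the ring they generate. We have to show that each
$p_j$ is a unit of $B$. If it is not, there is a homomorphism
$\varphi$ from $B$ onto a field $E$ with $\varphi(p_j)=0$. Applying
$\varphi$ to the coefficients of $f(zw^{-1})\in B[[w]]$ gives a ring
homomorphism $\tau$ from $B$ to $E[[w]]$. The restriction of $\varphi$
to $O$ is an $E$-valued point $x$ of $G$, lying over a prime ${\bf q}$
of $O$ that contains $p_j$. On $O$ the map $\tau$ is the Taylor
expansion at $x$. So it extends to the map from $O_{\bf q}$ to the
completed local ring of $G\otimes E$ at $x$, which is faithfully flat.
Since $b_j/p_j\in B$, the series $\tau(p_j)$ divides $\tau(b_j)$.
Hence $p_j$ divides $b_j$ in $O_{\bf q}$, and so in $O$ because $p_jO$
is a prime contained in ${\bf q}$. This contradiction proves lemma 5.2.

\proclaim Lemma 5.3. If $\jj$ is not free, then $L_\jj$ is contained
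in the sum $M$ of $I_Y^eK$ and the modules $L_{\jj'}$, where $\jj'$
runs through the sequences obtained by deleting one term of $\jj$.

Proof. Take $f_i\in L_{j_i}$, and let $\Gamma$ be the image of
$\prod_if_i(zz_i^{-1})\in K[[z_1,\ldots,z_N]]$ in the $O_{N+1}$-module
$(K/M)[[z_1,\ldots,z_N]]$. It is killed by $I_Y^e$. It is also killed
by $p_{j_i}(zz_i^{-1})^m$ as soon as $p_{j_i}^mf_i\in\hat O$. So it is
killed by a power of the ideal of $Z_\jj$, and hence by a nonzero
element of $O_N$, as $\jj$ is not free. But power series with
coefficients in a vector space have no torsion over
$k[[z_1,\ldots,z_N]]$. Therefore $\Gamma=0$, and its constant term
shows that $f_1\cdots f_N\in M$. This proves lemma 5.3.

By lemma 5.2 the ring $K$ is the sum of all the $L_\jj$. By lemma 5.3
and induction on the length, only the free sequences are needed modulo
$I_Y^eK$. Extending a sequence can only enlarge $L_\jj$, because
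$1\in L_j$, so by lemma 3.2 the free sequences of length $r(Y)$ are
enough. This proves lemma 5.1.

\proclaim 6.~Free fields.

In this section we finish the proof of theorem 4.1.

{\bf Example 6.1.} We use the following version of the free field
algebras of [B, section 8]. Let $V$ be the polynomial ring whose
generators are the coefficients of power series $\chi^x$, $\phi_i^x$,
$\psi_i^x$ ($i\ge1$), with constant terms $\chi,\phi_i,\psi_i$. The
formal group acts by $(\chi^x)^z=\chi^{xz}$ and so on. Define the
contraction of $\phi_i^x$ with $\psi_i^y$, in either order, to be
$1/p(xy^{-1})$, and let all other contractions be $0$. Thus the
contraction of a coefficient of $\phi_i^x$ placed at $z_1$ with a
coefficient of $\psi_i^y$ placed at $z_2$ is the corresponding
coefficient of $1/p(xz_1z_2^{-1}y^{-1})$.

For monomials $a_i$ we define $a_1^{z_1}\cdots a_N^{z_N}$ by Wick's
rule. We sum over all ways of pairing off some of the generators, with
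the two members of a pair in different $a_i$, and multiply the
contractions of the pairs by the ordinary product of the remaining
translated generators. These products are symmetric, and they are
invariant because contractions are unchanged by simultaneous right
translation. They are associative because, when the factors are
grouped into blocks, a pairing is the same as a pairing inside each
block followed by a pairing between blocks of what is left. So $V$ is
a commutative $G$ vertex algebra.

For $a=\chi\phi_1\cdots\phi_N$ we have
$$a^z\psi_1^{z_1}\cdots\psi_N^{z_N}1
=\chi^z\prod_i\left(\phi_i^z\psi_i^{z_i}+1/p(zz_i^{-1})\right),$$
with ordinary products on the right. By lemma 2.4 only the term with
$N$ poles contributes to the commutator, so
$$[\cdots[\lambda(a),\psi_1(z_1)],\ldots,\psi_N(z_N)]1
=\lambda_z\delta\Bigl(\chi^z/\prod_ip(zz_i^{-1})\Bigr).\eqno{6.2}$$
The coefficients of $\chi^z$ are linearly independent, so for each
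$g\in\hat O$ there is a linear form on $V$ taking $\chi^z$ to $g(z)$.
It takes 6.2 to the scalar distribution
$$\Phi_g=(g\lambda)_z\delta\Bigl(1/\prod_ip(zz_i^{-1})\Bigr).$$

To study these we need a form of the Wronskian criterion.

\proclaim Lemma 6.3. Suppose that $e_1,\ldots,e_t\in O$ are linearly
independent over $k$ modulo $p_j$. Then there is a differential
operator $\partial$ on $O$, commuting with multiplication by $p_j$,
such that $p_j$ divides $\partial e_2,\ldots,\partial e_t$ but not
$\partial e_1$.

Proof. Complete $p_j$ to \'etale coordinates $p_j,x_2,\ldots,x_d$ near
a general point of $D_j$. The divided derivatives in $x_2,\ldots,x_d$
commute with $p_j$ and act on the function field $E$ of $D_j$. The
Noetherian domain $E\otimes_kE$ embeds in its completion along the
diagonal, so the Taylor series of $e_1,\ldots,e_t$ at the generic
point of $D_j$ are linearly independent over $E$. Hence some
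$E$-linear combination of these derivatives takes $e_1$ to $1$ and the
others to $0$ in $E$. Lift its coefficients to the localization of $O$
at the prime $p_jO$, and multiply by an element prime to $p_j$ so that
the operator preserves $O$. This proves lemma 6.3.

\proclaim Lemma 6.4. Suppose that $Y$ is an irreducible component of
the support of $\lambda$, that $N\ge r(Y)$, and that $Q\in O_N$ kills
$\Phi_g$ for all $g\in\hat O$. Then $Q$ vanishes on $Z_\jj$ for some
sequence $\jj$ of length $N$ whose first $r(Y)$ terms form a free
sequence.

Proof. Call such sequences admissible, and suppose that $Q$ vanishes
on none of the corresponding $Z_\jj$. Put $u_i=zz_i^{-1}$, and regard
the elements of $O\otimes O[1/p]^{\otimes N}$ as functions of
$z,u_1,\ldots,u_N$. Say that such a function $F$ is null if
$(g\lambda)_z\delta F=0$ for all $g\in\hat O$. This condition on the
distribution $\delta F$ is preserved by multiplication by power series
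(by definition 2.1) and by differential operators in the $z_i$. A
differential operator in $u_i$ with coefficients in $O$ is a
differential operator in $z_i$ with coefficients in $O_{N+1}$. So null
functions are preserved by these operators and by multiplication by
$O^{\otimes(N+1)}$. A function that is regular in some $u_i$ is null
by lemma 2.4.

Fix an admissible $\jj$. After multiplying $Q$ by a unit of $O_{N+1}$
we can write it as $F(z,u_1,\ldots,u_N)$ with
$F\in O^{\otimes(N+1)}$. By assumption $F/\prod_ip(u_i)$ is null, so
$F/\prod_ip_{j_i}(u_i)$ is null. Also $F$ has nonzero image in
$O/I_Y\otimes\bigotimes_iO/p_{j_i}O$. So modulo the $p_{j_i}(u_i)$ we
can write $F$ as a finite sum
$$\sum h_{t_1\ldots t_N}(z)\,e_{1,t_1}(u_1)\cdots e_{N,t_N}(u_N),$$
where $e_{i,1},e_{i,2},\ldots$ are linearly independent modulo
$p_{j_i}$ and $h_{1\ldots1}\notin I_Y$. Apply the operator of lemma
6.3 in each variable $u_i$ and discard the terms that are regular in
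some $u_i$. We are left with a null function
$$h_\jj(z)\prod_ib_{\jj,i}(u_i)/p_{j_i}(u_i)$$
in which $h_\jj\notin I_Y$ and $p_{j_i}$ does not divide $b_{\jj,i}$.

Let $h$ be the product of the $h_\jj$ over all admissible $\jj$, let
$b_j$ be the product of all the $b_{\jj,i}$ with $j_i=j$, and put
$f_j=b_j/p_j$. Then $h\notin I_Y$, $p_j$ does not divide $b_j$, and
$h(z)\prod_if_{j_i}(u_i)$ is null for every admissible $\jj$. By lemma
2.4 this says that
$$\lambda\Bigl(gh\prod_i(f_{j_i}*\mu_i)\Bigr)=0
\qquad\hbox{for all }g\in\hat O,\ \mu_i\in K'.$$

We claim that the elements $f_j*\mu$ generate the module $L_j$ of
section 5. As $f_j(w^{-1})$ is not in $\hat O$, we can choose $\mu$
vanishing on $\hat O$ but not on $f_j(w^{-1})$. Then
$f_j*\mu=-(f_j)^-_\mu$ is a unit of $\hat O$. Modulo $\hat O$ we have
$f_j*\mu=(f_j)^+_\mu$ for all $\mu$, and these elements run through
the linear combinations of the Taylor coefficients of $f_j$. This
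proves the claim.

So $h\lambda$ vanishes on $L_\jj$ for all admissible $\jj$, and
therefore for all free $\jj$ of length $r(Y)$. As $I_Y$ is a minimal
prime of $I(\lambda)$, there are $h'\notin I_Y$ and $e\ge1$ with
$h'I_Y^e\subset I(\lambda)$. By lemma 5.1 the form $hh'\lambda$
vanishes on all of $K$. Hence $hh'\in I(\lambda)\subset I_Y$, which is
impossible. This proves lemma 6.4.

Now choose a component $Y$ of the support with $r(Y)=r$, and take
$N=r$. If $Q$ kills the commutator 6.2 then it kills every $\Phi_g$.
By lemma 6.4 it vanishes on $Z_\jj$ for some free sequence $\jj$, so
$Q=0$. Thus $\lambda(\chi\phi_1\cdots\phi_r)$ does not have order less
than $r$. Together with lemma 4.2 this proves theorem 4.1.

One might hope for a smaller order by allowing a different multiplier
for each matrix coefficient. This makes no difference.

\proclaim Lemma 6.5. For $N=r$ there is a single $g\in\hat O$ such
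that $\Phi_g$ does not vanish generically.

Proof. Choose an increasing sequence of finite dimensional subspaces
$A_t$ of $O_r$ whose union contains a unit multiple of every element.
The set of $g$ for which $Q\mapsto Q\Phi_g$ is injective on $A_t$ is
open in $\hat O$, because injectivity is detected by finitely many
arguments $(\mu_1,\ldots,\mu_r)$. By Baire's theorem it is enough to
show that it is dense. In a given coset of $\m^e$ choose $g$ so that
this map has maximal rank, and suppose that $Q\ne0$ is in its kernel.
If $g'\in\m^e$ then $Q\Phi_{g'}\in A_t\Phi_g$, since otherwise the
rank would be larger at $g+cg'$ for general $c\in k$. So
$Q^2\Phi_{g'}=0$ for all $g'\in p^e\hat O$. This contradicts lemma 6.4
for $p^e\lambda$, which has the same support as $\lambda$, and proves
lemma 6.5.

\proclaim 7.~Integrals over cycles.

In this section we apply theorem 4.1 to integrals. {}From now on
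$k=\C$, and $Y$ is an irreducible closed subvariety of $G$ that passes
through $1$, is smooth there, and is not contained in $D$. By a form
on $Y$ we mean a differential form with coefficients in $K_Y=K/I_YK$.

\proclaim Definition 7.1. A {\bf formal $n$-cycle} on $Y$ is a
continuous linear map $\Lambda$ from $n$-forms on $Y$ to $\C$ that
vanishes on exact forms.

We use two comparison theorems of Grothendieck [G, theorems 1 and 2].
The complex cohomology of a smooth affine variety is computed by its
algebraic forms. If $B$ is a small ball around $1$, the complex
cohomology of $B\cap Y-D$ is computed by the germs at $1$ of
convergent forms on $Y$ with poles on $D$.

\proclaim Lemma 7.2. For each $C\in H_n(B\cap Y-D,\C)$ there is a
formal $n$-cycle that agrees with $\int_C$ on closed convergent forms.
It is nonzero if $C\ne0$, and it is unique if $n=\dim Y$.

Proof. By the local conic structure of semialgebraic sets [B-C-R,
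section 9.3] we can represent $C$ by a semialgebraic family of cycles
$C_t$ in the spheres of radius $t$, for small $t>0$. The minimum of
$|p|$ on $C_t$ is a positive semialgebraic function of $t$, so it is
at least $t^L$ for some $L$ and all small $t$. The volumes of the
$C_t$ are bounded, by the Cauchy-Crofton formula. Hence
$\int_{C_t}\eta\to0$ if $\eta$ is convergent with coefficients in
$\m^ep^{-m}$ and $e>Lm$. Extend the limit as $t\to0$ to a linear form
on all germs of functions of $t>0$, and let $\Lambda(\eta)$ be its
value on $\int_{C_t}\eta$. Then $\Lambda$ is continuous, so it extends
to formal forms, and it kills exact forms by Stokes's theorem (which
holds for semialgebraic chains [H]). It is nonzero for $C\ne0$ by the
local comparison theorem. If $n=\dim Y$ then all $n$-forms are closed
and the convergent ones are dense, so it is unique. This proves lemma
7.2.

The cycle $C$ in [B, theorem 9.1] lies in a unipotent subgroup $U$ and
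is not assumed to be small. Integrating formal series over it term by
term presupposes that $\int_C$ is continuous on algebraic forms. It
then extends to a formal cycle on $U$, and by the global comparison
theorem this is nonzero if $C$ is nonzero in rational homology. So the
next theorem covers these cycles too.

\proclaim Theorem 7.3. Suppose that $\dim Y=n$, that $\Lambda$ is a
nonzero formal $n$-cycle on $Y$, and that $\omega$ is an $n$-form on
$Y$ that is regular and nonzero at $1$. Then the maximal order of
$\Lambda(a(z)\omega)$, over all elements $a$ of all commutative $G$
vertex algebras, is $\dim SY-\dim S$. This is at most $n$, and it is
equal to $n$ if $Y$ is a subgroup.

Proof. Put $\lambda(f)=\Lambda(f\omega)$. The ideal $I(\lambda)/I_Y$
consists of the $h$ with $\Lambda(h\eta)=0$ for all $n$-forms $\eta$.
The Lie derivative $L_\xi$ along a regular vector field $\xi$ on $Y$
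takes $n$-forms to exact forms, so
$\Lambda((\xi h)\eta)=-\Lambda(hL_\xi\eta)$. Therefore this proper
ideal of the regular local ring $O/I_Y$ is closed under
differentiation, and so it is zero. Thus $\lambda$ has support $Y$,
and the first assertion follows from theorem 4.1.

If $Y$ is a subgroup then $r(Y)=n-\dim(S\cap Y)$. Suppose that
$S\cap Y$ has positive dimension. Its Lie algebra gives a vector field
$\xi$ on $Y$ that is nonzero at $1$ and satisfies $\xi p\in pO$ on
$Y$. Then
$$L_\xi(gp^{-m}\omega)=(\xi g+c_mg)p^{-m}\omega$$
for a regular function $c_m$. Since $\xi$ is nonzero at $1$, the map
$g\mapsto\xi g+c_mg$ is onto on formal power series. So every $n$-form
is exact and $\Lambda=0$. This contradiction proves theorem 7.3.

{\bf Example 7.4.} Take $G=\C^{n+1}$ with coordinates $x_0,\ldots,x_n$
and $p=x_0$. Let $Y$ be the variety $x_0=x_1\cdots x_n$, and let $C$
be the torus $|x_1|=\cdots=|x_n|=\epsilon$ in $Y$. This is a nonzero
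$n$-cycle, but $S$ is the hyperplane $x_0=0$, so the maximal order is
$1$ for every $n$.

{\bf Example 7.5.} Take $Y=G=\C^n$ with $n\ge4$ even, and
$p(z)=z\cdot z$, so that $D$ is the light cone. Let $C$ be the cycle
of points $\zeta x$ with $|\zeta|=1$ and $x$ in the real unit sphere.
It is nonzero because $d^nz/p^{n/2}$ has nonzero integral over it, so
the maximal order is $n$.

If $z_i=z-u_i$ with $p(u_i)=0$ then $p(z_i-z_j)=-2u_i\cdot u_j$, and
the Gram matrix of $n+1$ vectors is singular. So for $N=n+1$ we can
use the multiplier
$$R=\det\bigl(p(z_i-z_j)\bigr)_{1\le i,j\le n+1}$$
in lemma 4.2. (It is nonzero at the vertices of a regular simplex.)
Some such extra factor is unavoidable. As $D$ is irreducible there is
only one sequence $\jj$ of each length, and none of the functions
$p(z_i)$, $p(z_i-z_j)$ with $i\ne j$ vanishes identically on $Z_\jj$.
By lemma 6.4 no product of them kills the commutator 6.2, for any
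$N\ge n$. In particular the identity of [B, theorem 9.1] cannot in
general be read as an identity in $V((z_1,\ldots,z_N))$.

\proclaim 8.~Conserved currents.

In this section we allow $Y$ to have any dimension $l\ge n$; the main
case is $Y=G$. The integral of an $n$-form is now unchanged by moving
the cycle only if the form is closed. By a {\bf conserved current} of
degree $n$ we mean a finite sum $J=\sum_tc_t(z)\omega_t$, with
$c_t\in V$ and $n$-forms $\omega_t$ on $Y$, such that the form $Jv$ is
closed for all $v\in V$. If $l=n$ this is no condition.

\proclaim Theorem 8.1. If $J$ is a conserved current of degree $n$ and
$\Lambda$ is a formal $n$-cycle on $Y$, then $\Lambda(J)$ is a vertex
differential operator of order at most $n$.

The reason is that a closed $n$-form concentrated in codimension
greater than $n$ is exact. This is a standard fact about modules over
rings of differential operators, and we include a proof.

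\proclaim Lemma 8.2. Let $M$ be a module over the Weyl algebra
generated by $x_1,\ldots,x_l$, $\partial_1,\ldots,\partial_l$ over a
field $E$ of characteristic $0$. Suppose that each element of $M$ is
killed by a power of an ideal ${\bf b}$ of $E[x]$ with
$\dim E[x]/{\bf b}\le l-N$. Then every closed form of degree less than
$N$ with coefficients in $M$ is exact.

Proof. If ${\bf b}$ is the unit ideal then $M=0$. Otherwise, by
Noether normalization, after a linear change of variables ${\bf b}$
contains polynomials $q_1,\ldots,q_N$ such that $q_i$ is monic in
$x_i$ with coefficients in $E[x_{N+1},\ldots,x_l]$. Suppose that
$\partial_1y=0$, and that $qy=0$ for a power $q$ of $q_1$ of degree
$t$ in $x_1$. Then $0=\partial_1^t(qy)=t!\,y$. So $\partial_1$ is
injective on $M$. The quotient $M/\partial_1M$ is a module over the
Weyl algebra in the other variables, and the same argument applies to
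it with $q_2$. Continuing, we see that $\partial_i$ is injective on
$M/(\partial_1M+\cdots+\partial_{i-1}M)$ for $i\le N$. The de Rham
complex is the Koszul complex of $\partial_1,\ldots,\partial_l$, so it
has no cohomology in degrees less than $N$. This proves lemma 8.2.

To prove theorem 8.1, fix $N>n$. Let $A$ be the local ring of
$Y\times G^N$ at the identity and ${\bf a}$ the ideal generated by the
$p(zz_i^{-1})$. Consider $V$-valued distributions in
$z,z_1,\ldots,z_N$ whose first argument runs only over the continuous
forms on $K_Y$. Those killed by a power of ${\bf a}$ form an
$A$-module $M$. It is acted on by the derivatives with respect to
local coordinates $x_1,\ldots,x_l\in O/I_Y$. By lemma 2.4, for a
suitable $P$,
$$\Omega=P\,[\cdots[J,a_1(z_1)],\ldots,a_N(z_N)]v$$
is an $n$-form with coefficients in $M$, and it is closed because each
of its terms is.

Let $E$ be the quotient field of $O_N$, and let ${\bf b}$ be the
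kernel of the map from $E[x]$ to $(A/{\bf a})\otimes_{O_N}E$. The ring
$A/{\bf a}$ is a local ring of $Y\times D^N$, whose components have
dimension $l+N(d-1)$. So the residue fields at the minimal primes of
$(A/{\bf a})\otimes E$, if there are any, have transcendence degree
$l-N$ over $E$. Hence lemma 8.2 applies to $M\otimes_{O_N}E$ and
${\bf b}$. Clearing denominators, we get $Q\Omega=d\Theta$ for a
nonzero $Q\in O_N$ and a form $\Theta$ with coefficients in $M$.
Derivatives act on distributions by transposition and
$\Lambda\circ d=0$, so $Q\Lambda_z\Omega=0$. Thus $QP$ kills the
$N$-fold commutator of $\Lambda(J)$. This proves theorem 8.1.

{\bf Example 8.3.} Take $Y=G$, and suppose that
$\Lambda(\eta_1\wedge\cdots\wedge\eta_N)\ne0$ for closed forms
$\eta_i$ of positive degrees. Then some $\Lambda(J)$ has order at
least $N$. To see this, replace $\phi_i^x$ in example 6.1 by the
generic closed power series form $\alpha_i$ of the same degree as
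$\eta_i$. Let its contraction with $\psi_i^y$ be the right translate
$\eta_i(xy^{-1})$, which is allowed because this form is closed in
$x$. In a basis of right invariant forms
$J=\alpha_1\wedge\cdots\wedge\alpha_N$ has vertex operators as
coefficients, and it is conserved by Wick's rule. As in 6.2, the
commutator of $\Lambda(J)$ with $\psi_1(z_1),\ldots,\psi_N(z_N)$,
applied to $1$, has value $\Lambda(\bigwedge_i(\eta_i*\mu_i))$ at
$(\mu_1,\ldots,\mu_N)$. Lie derivatives of closed forms are exact, and
so are closed power series forms of positive degree. Therefore
$\eta_i*\mu_i-\mu_i(1)\eta_i$ is exact, and the commutator is the
nonzero constant $\Lambda(\eta_1\wedge\cdots\wedge\eta_N)$.

If $G$ is a vector space and the $D_j$ are hyperplanes, then the
cohomology ring of $G-D$ is generated by the forms $dp_j/p_j$ [Br]. So
in this case the bound of theorem 8.1 is attained for every nonzero
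homology class of every dimension.

{\bf Example 8.4.} The bound is not attained for every class in
general. Let $D$ be the light cone in $G=\C^d$ with $d\ge4$ even, and
let $C$ be the real unit sphere, so that $n=d-1$. The solid angle form
is closed and rational with nonzero integral over $C$, so $C\ne0$ and
order $1$ occurs by example 8.3. The usual argument for Noether
charges shows that no higher order occurs, as follows.

After clearing the denominators that do not involve $z$, the product
of $J$ with $a_1^{z_1}\cdots a_N^{z_N}v$ is a formal sum of
homogeneous rational forms, closed in $z$, with a common denominator
$(p(z)\prod_ip(z-z_i))^m$. Take one of these forms. For distinct
nonzero real $z_i$ its only real poles are at $0,z_1,\ldots,z_N$. Let
$\rho_0,\ldots,\rho_N$ be its integrals over small real spheres around
these points. Each involves only Taylor coefficients of order at most
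$2m$ of the factors regular at that point. So the $\rho_i$ are
rational in $z_1,\ldots,z_N$, with a denominator depending only on $m$
and $N$. By Stokes's theorem in $\R^d$, the integral over $C$ of the
expansion $\iota_I$ is an expansion of
$\rho_0+\sum_{i\notin I}\rho_i$. The alternating sum of these
functions is zero when $N\ge2$. So the maximal order for this
$(d-1)$-cycle is $1$, while for the $d$-cycle of example 7.5 it is $d$.

\proclaim References.

\item{[B-N]} B. Bakalov, N. M. Nikolov, Jacobi identity for vertex
algebras in higher dimensions, J. Math. Phys. 47 (2006), 053505,
math-ph/0601012.
\item{[B-C-R]} J. Bochnak, M. Coste, M.-F. Roy, Real algebraic
geometry, Springer-Verlag 1998.
\item{[B]} R. E. Borcherds, Vertex algebras, in Topological field
theory, primitive forms and related topics, Progr. Math. 160,
Birkh\"auser 1998, 35--77, q-alg/9706008.
\item{[Br]} E. Brieskorn, Sur les groupes de tresses, S\'eminaire
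Bourbaki, expos\'e 401, Lecture Notes in Mathematics 317,
Springer-Verlag 1973.
\item{[G]} A. Grothendieck, On the de Rham cohomology of algebraic
varieties, Publ. Math. I.H.E.S. 29 (1966), 95--103.
\item{[H]} M. Herrera, Integration on a semianalytic set, Bull. Soc.
Math. France 94 (1966), 141--180.
\item{[K]} V. G. Kac, Vertex algebras for beginners, University
Lecture Series 10, A.M.S. 1996.
\item{[L]} H. Li, On certain higher dimensional analogues of vertex
algebras, math/0104225.
\item{[N]} N. M. Nikolov, Vertex algebras in higher dimensions and
globally conformal invariant quantum field theory, Comm. Math. Phys.
253 (2005), 283--322, hep-th/0307235.
\item{[R]} A. Raichev, Leinartas's partial fraction decomposition,
arXiv:1206.4740.
\bye
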